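\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nobreak\smallskip}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[A sharp Liouville criterion for gradient equations]{A sharp Liouville criterion for $-\Delta_m u=f(u)|\nabla u|^q$\\ in the range $m-1<q<m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m-1<q<m$. On complete manifolds with $\Ric\ge0$, positive solutions of
$-\Delta_mu=f(u)|\nabla u|^q$ are known to be constant when $f$ is a power or an exponential. We prove this for every positive continuous $f$ that passes an explicit integral test at infinity. We then show that the statement is false for general $f$. It fails for certain smooth, increasing, convex functions lying between two exponentials, on $\R^n$ with a complete metric of positive Ricci curvature. If $F'=f$ and $e^t\le f\le F^\gamma$, the dividing exponent is $\gamma_*=1+(q-m+1)/(m-q)^2$. When a bounded coefficient is allowed in front of $f$, the integral test is necessary and sufficient in Euclidean spaces of large dimension, for a class of exponentially growing $f$.
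\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M^n,g)$ be a complete, connected, noncompact Riemannian manifold with $\Ric\ge0$. This paper concerns positive $C^1$ weak solutions of
\begin{equation}\label{eq}
-\Delta_mu=f(u)|\nabla u|^q,\qquad m>1,\quad m-1<q<m,
\end{equation}
where $f$ is positive and continuous on $(0,\infty)$. We also consider, for $\Lambda\ge1$, the two-sided inequality
\begin{equation}\label{ineq}
f(u)|\nabla u|^q\le-\Delta_mu\le\Lambda f(u)|\nabla u|^q .
\end{equation}

For constant $f$, the Liouville theorem is due to Lions~\cite{Lions} when $m=2$, and to Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron~\cite{BGV14} in the quasilinear case. The same three authors studied $f(u)=u^p$ in~\cite{BGV19}. For $q\ge m$, power nonlinearities were treated by Filippucci, Pucci and Souplet~\cite{FPS}, Bidaut-V\'eron~\cite{BV}, and Lu and Zhu~\cite{LZ}.

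The interval $m-1<q<m$ was understood last. Wu, Yan and Zhu~\cite{WYZ} proved that positive solutions in $\R^n$ are constant for $f(u)=u^p$ and every $p\in\R$. Lu~\cite{Lu} extended this to $\Ric\ge0$ and obtained local estimates. Sun, Wang and Zhang~\cite{SWZ} reached the same conclusion for $f(u)=\lambda e^u$. Each of these proofs differentiates the equation and uses an auxiliary function built for the particular $f$.

In this interval no power of $u$ is too large, and neither is the exponential. It is therefore natural to expect that $f$ plays no role at all. We show that this expectation is wrong, and we identify the condition on $f$ that replaces it.

\subsection*{Main results}
Put
\[
\kappa=m-q,\qquad \sigma=q-m+1,\qquad\text{so that}\quad \kappa,\sigma>0,\quad \kappa+\sigma=1,
\]
and let $F$ be a primitive of $f$ that is positive on $[1,\infty)$. If $m\ge n$, then $M$ is $m$-parabolic and all positive $m$-superharmonic functions are constant. We therefore assume $m<n$.

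\begin{theorem}\label{A}
Let $\Ric\ge0$ and $1<m<n$. Every bounded positive solution of~\eqref{ineq} on $M$ is constant. If
\begin{equation}\label{test}
\int_1^\infty\bigl(f(t)\varrho(t)\bigr)^{1/\sigma}dt<\infty,
\qquad
\varrho(t)=\min\Bigl\{t^{-\frac{m-1}{n-m}},\ tF(t)^{-1/\kappa}\Bigr\},
\end{equation}
then every positive solution of~\eqref{ineq} on $M$ is constant.
\end{theorem}

Condition~\eqref{test} holds for every power $t^p$: use the second entry of $\varrho$ if $p>-\sigma$, and the first otherwise. It also holds for $e^t$ and for $\exp(e^t)$. Thus, in the present range of $q$, Theorem~\ref{A} contains the Liouville theorems of~\cite{WYZ,Lu,SWZ}. It also allows a measurable coefficient, and it needs no derivative of $f$.

For the converse we assume that $F\in C^\infty([0,\infty))$, $F(0)=1$, and
\begin{equation}\label{H}
F\le f,\qquad F(t)\le Ce^{Ct},\qquad 0\le f'\le Cf^2/F,\qquad |f''|\le Cf^3/F^2 .
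\end{equation}
Then $\varrho=tF^{-1/\kappa}$ for large $t$. We also assume
\begin{equation}\label{dim}
n\ge4,\qquad \frac{n-1-m}{m-1}>\max\Bigl\{\frac{2\sigma}\kappa,\frac\kappa\sigma\Bigr\},
\end{equation}
which holds for all large $n$.

\begin{theorem}\label{B}
Assume~\eqref{H} and~\eqref{dim}, and let $I(t)=\int_0^t\bigl(sf(s)F(s)^{-1/\kappa}\bigr)^{1/\sigma}ds$.
\begin{enumerate}
\item[(a)] If $I(\infty)=\infty$, then for every $\Lambda>1$ inequality~\eqref{ineq} has an unbounded positive solution in Euclidean $\R^n$. Hence~\eqref{test} is necessary and sufficient for the Liouville property of~\eqref{ineq} there.
\item[(b)] If $I(t)\ge F(t)^\epsilon$ for some $\epsilon>0$ and all large $t$, then $\R^n$ carries a smooth complete metric with $\Ric>0$ for which equation~\eqref{eq} has an unbounded positive solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
Let
\[
\gamma_*=1+\frac{q-m+1}{(m-q)^2},
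\]
and consider nonlinearities with $e^t\le f(t)\le F(t)^\gamma$ for large $t$.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_*$, every positive solution of~\eqref{eq} on every complete manifold with $\Ric\ge0$ is constant.
\item[(ii)] If $\gamma>\gamma_*$, there is such an $f$, smooth, increasing and convex, with $e^t\le f(t)\le Ce^{Ct}$, for which the following holds. In every dimension satisfying~\eqref{dim}, equation~\eqref{eq} has a nonconstant positive solution on a complete manifold with $\Ric>0$.
\end{enumerate}
\end{corollary}

We do not decide the case $\gamma=\gamma_*$, nor whether the metric in Theorem~\ref{B}(b) can be taken flat.

Both theorems come from one picture. Where $u$ is close to a large value $t$, the set on which it is large is a tube of radius at most about $\varrho(t)$. Along the tube, $u$ rises with slope at least about $(f\varrho)^{-1/\sigma}$. The integral in~\eqref{test} is thus the distance needed to reach $+\infty$. If it is finite, $u$ blows up at a finite point. If it is infinite, the tube can run along a whole line.

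Such a tube is unstable, so sub- and supersolutions do not apply to it directly. We stabilize it by letting the metric depend on the unknown function, and check afterwards that the resulting metric still has positive Ricci curvature.

Several ingredients are borrowed. The proof of Theorem~\ref{A} uses De Giorgi's lemmas in the manner of Landis and a Hopf--Cole substitution, and it ends with a chain of points as in~\cite[Section~5]{SWZ}. The background metric is a variant of the doubly warped products of Nabonnand~\cite{Nab} and Pan and Wei~\cite{PW}. The profile inside the tube is a large solution in the sense of Lasry and Lions~\cite{LL}. The wall of the tube resembles the regularized free boundaries of~\cite{BCN}.

Section~\ref{s2} collects standard tools, and Section~\ref{s3} proves Theorem~\ref{A}. Sections~\ref{s4} and~\ref{s5} construct the metric and the barriers. Section~\ref{s6} proves Theorem~\ref{B} and Corollary~\ref{C}.

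\section{Preliminaries}\label{s2}

We write $\mu$ for the Riemannian volume and $B(x,R)$ for geodesic balls.

\begin{lemma}\label{DG}
Let $\Ric\ge0$ and $R>0$. Let $w\ge0$ be locally Lipschitz on $M$, with $-\Delta_mw\le R^{-1}|\nabla w|^{m-1}$ weakly.
\begin{enumerate}
\item[(i)] $\sup_{B(x,R/2)}w\le C\bigl(\fint_{B(x,R)}w^m\bigr)^{1/m}$.
\item[(ii)] If $w=0$ on at least a fraction $\theta>0$ of $B(x,R)$, then $\sup_{B(x,CR)}w\ge\lambda w(x)$.
\end{enumerate}
Here $C=C(n,m)$ and $\lambda=\lambda(n,m,\theta)>1$.
\end{lemma}

\begin{proof}
Testing with $\varphi^m(w-j)_+$, $j\in\R$, gives
\[
\int\varphi^m|\nabla(w-j)_+|^m\le C\int\bigl(|\nabla\varphi|^m+R^{-m}\varphi^m\bigr)(w-j)_+^m .
\]
So $w$ lies in the De Giorgi class on balls of radius at most $CR$. The manifold is volume doubling and satisfies the $L^1$ Poincar\'e inequality~\cite{Buser}. Then (i) is the local boundedness estimate of~\cite[Section~4]{KS}. Part (ii) is the weak Harnack inequality of~\cite[Section~7]{KS}, applied to $\sup_{B(x,CR)}w-w$.
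\end{proof}

We use two further standard facts.

\smallskip\noindent\textbf{(T)} Suppose $u\in C^1$ satisfies $-\Delta_mu\ge h$ weakly, with $h$ continuous. If $\varphi\in C^2$ touches $u$ from below at $x$ and $\nabla\varphi(x)\neq0$, then $-\Delta_m\varphi(x)\ge h(x)$. The symmetric statement holds from above. This follows from the weak comparison principle.

\smallskip\noindent\textbf{(R)} In Euclidean domains, bounded weak solutions of $-\Delta_mv=B$ with $|B|\le C(1+|Dv|^m)$ obey interior $C^{1,\alpha}$ estimates depending only on $n,m,C$ and $\sup|v|$~\cite{Tol}. For smooth Dirichlet data on a ball, the estimates hold up to the boundary~\cite{Lie}. Where $Dv\ne0$, Schauder theory applies.

\section{The Liouville theorem}\label{s3}

Let $u$ be a nonconstant positive solution of~\eqref{ineq}. Put $u_*=\inf_Mu$ and $\ell=(n-m)/(m-1)$.

\begin{lemma}[Superlevel sets are thin]\label{thin}
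There are $\theta,C>0$, depending only on $n,m,q$, with the following property. If $t>u_*$ and $\mu(B(x,R)\cap\{u\le t\})<\theta\mu(B(x,R))$, then
\begin{equation}\label{thin1}
\int_{u_*}^tf\le C(t/R)^\kappa .
\end{equation}
If moreover $t$ is large, then $R<C_u\varrho(t)$, with $C_u$ independent of $x$ and $t$.
\end{lemma}

\begin{proof}
\step{Step 1: A paraboloid below $u$.}
By doubling and the weak $(1,1)$ maximal inequality, there is $x_0\in B(x,R/2)$ such that $\{u\le t\}$ fills at most a fraction $C\theta$ of each ball $B(x_0,r)$, $r\le R/2$. The function $w=(t-u)_+$ is $m$-subharmonic. For small $\theta$, Lemma~\ref{DG}(i) gives $\sup_{B(x_0,r/2)}w\le\frac14\sup_{B(x_0,r)}w$ for these $r$. Since $w\le t$, the nonincreasing function $U(r)=\min_{\overline B(x_0,r)}u$ satisfies
\begin{equation}\label{parab}
t-U(r)\le Ct\min\{1,r^2/R^2\}.
\end{equation}

\step{Step 2: A radial inequality.}
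Let $d_0=d(x_0,\cdot)$. By Laplacian comparison, $d_0^{-\ell}$ is $m$-subharmonic away from $x_0$. Comparison on annuli shows that $U$ is a concave function of $r^{-\ell}$. Hence, with $v=-U'$, both $r^{\ell+1}v$ and $r^\ell U$ are nondecreasing.

Let $U$ be twice differentiable at $r$, with $v(r)>0$. Then $u\ge U(d_0)$, with equality at some point of $\partial B(x_0,r)$. Replace $d_0$ by Calabi's smooth upper support function, and $U$ by a quadratic polynomial touching it from below at $r$. Fact (T) and Laplacian comparison give
\[
(m-1)v'+(n-1)v/r\ge f(U)v^{1+\sigma}.
\]
We multiply by $v^{-\sigma}$ and integrate from $r_1=\sup\{r:U(r)\ge t\}$ to $\infty$. The singular part of $v'$ is nonnegative and $U(\infty)=u_*$, so
\[
\int_{u_*}^tf\le C\limsup_{r\to\infty}v^\kappa+C\int_{r_1}^\infty v^\kappa\,\frac{dr}r .
\]
For $r>r_1$, the monotonicity of $r^{\ell+1}v$ gives $crv(r)\le U(r)-U(2r)\le t-U(2r)$. By~\eqref{parab}, $v(r)\le Ct\min\{1/r,\ r/R^2\}$. This proves~\eqref{thin1}.

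\step{Step 3: Large levels.}
For large $t$, \eqref{thin1} gives $R\le C_utF(t)^{-1/\kappa}$. Fix $t_0>u_*$. By~\eqref{thin1}, there is $R_0$ such that every ball of radius $R_0$ meets $\{u\le t_0\}$, and so $U(R_0)\le t_0$. By~\eqref{parab}, $U(cR)\ge t/2$. If $t>2t_0$, then $cR<R_0$, and therefore $(cR)^\ell t/2\le R_0^\ell t_0$. Thus $R\le C_ut^{-1/\ell}$.
\end{proof}

\begin{lemma}[Growth]\label{grow}
Let $u_*<t<t'<t''$. Suppose $\{u\le t\}$ fills at least a fraction $\theta$ of every ball of radius $R$. If $u(x')\ge t'$, then there is $x''$ with $u(x'')\ge t''$ and
\[
d(x',x'')\le CR\Bigl(1+\log\frac{t''-t}{t'-t}\Bigr)+C\int_t^{t''}(Rf)^{1/\sigma},\qquad C=C(n,m,q,\Lambda).
\]
\end{lemma}

\begin{proof}
By Young's inequality,
\[
\Lambda f|\nabla u|^q\le R^{-1}|\nabla u|^{m-1}+R^{\kappa/\sigma}(\Lambda f)^{1/\sigma}|\nabla u|^m .
\]
Define $\Psi$ on $[t,\infty)$ by $\Psi(t)=0$, $\Psi'(t)=1$ and $(m-1)\Psi''/\Psi'=R^{\kappa/\sigma}(\Lambda f)^{1/\sigma}$. Then $w=\Psi(\max\{u,t\})$ satisfies the hypotheses of Lemma~\ref{DG}(ii) at every center. So we can multiply $w$ by $\lambda$ by moving a distance at most $CR$, and we can repeat this. It remains to note that
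\[
\log\frac{\Psi(t'')}{\Psi(t')}\le\log\frac{t''-t}{t'-t}+CR^{\kappa/\sigma}\int_t^{t''}f^{1/\sigma},
\qquad 1+\frac\kappa\sigma=\frac1\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose $u_*<t<t'<\sup u$. By~\eqref{thin1}, Lemma~\ref{grow} applies for some $R$ and every $t''>t'$. Hence $u$ is unbounded. This proves the first assertion.

Assume~\eqref{test}. For large $j$, let $t_j$ be the first $t\ge1$ with $\varrho(t)=2^{-j}$. Then $t_j\uparrow\infty$, $t_j\le2^{\ell j}$, and $\varrho\ge2^{-j}$ on $[1,t_j]$. We claim that
\begin{equation}\label{gap}
t_j-t_{j-1}\ge c\,2^{-j/\kappa}.
\end{equation}
If $\varrho(t_j)$ equals the first entry of the minimum, then $t_j\ge2^\ell t_{j-1}$ and the claim is clear. Otherwise $F(t_j)\ge2^\kappa F(t_{j-1})$. H\"older's inequality and~\eqref{test} then give
\[
c\le\int_{t_{j-1}}^{t_j}f\le(t_j-t_{j-1})^\kappa\Bigl(\int_{t_{j-1}}^{t_j}f^{1/\sigma}\Bigr)^\sigma\le C2^j(t_j-t_{j-1})^\kappa ,
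\]
which proves~\eqref{gap}.

By Lemma~\ref{thin}, Lemma~\ref{grow} applies to the levels $t_{j-1},t_j,t_{j+1}$ with $R=C_u2^{1-j}$. We obtain points $x_j$ with $u(x_j)\ge t_j$ and
\[
d(x_j,x_{j+1})\le Cj2^{-j}+C\int_{t_{j-1}}^{t_{j+1}}(f\varrho)^{1/\sigma}.
\]
The right side is summable, so $x_j$ converges in $M$. But $u(x_j)\to\infty$, which contradicts the continuity of $u$.
\end{proof}

\section{The background metric}\label{s4}

From now on $k=n-2\ge2$, $x=(x',z)\in\R^{k+1}\times\R$ and $r=|x'|$. The symbols $D$ and $\Delta_m$ are Euclidean, and \emph{invariant} means a function of $(r,z)$. Consider
\begin{equation}\label{metric}
g=e^{2\phi}(dr^2+dz^2)+e^{2\psi}r^2g_{\mathbb S^k}
\end{equation}
with invariant $\phi,\psi$. For invariant $u$, equation~\eqref{eq} on $(\R^n,g)$ reads
\begin{equation}\label{red}
-\Delta_mu=e^{\kappa\phi}f(u)|Du|^q+|Du|^{m-2}D\Xi\cdot Du,\qquad \Xi=(2-m)\phi+k\psi .
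\end{equation}

Given $0<a\le b\le1/24$ and $N,R_0\ge1$, put $R=(R_0^2+|x|^2)^{1/2}$, $r_0=R^{-N}$, and
\begin{gather*}
\phi=-\frac a2\log(r^2+r_0^2)-\frac b2\log(1+r^2),\qquad
\psi=\phi-a\log\Bigl(1+\frac{r^2}{r_0^2}\Bigr)-b\log(1+r^2),\\
\tau=\frac{ar^2}{r^2+r_0^2}+\frac{br^2}{1+r^2}.
\end{gather*}

\begin{lemma}\label{ricci}
Fix $b$ and $N$. If $a$ is small and $R_0$ is large, then $g$ is smooth and complete, $\Ric_g>0$, and
\begin{equation}\label{drift}
\bigl|D\Xi+(3k+2-m)\tau r^{-1}Dr\bigr|\le C_Na/R .
\end{equation}
There is $\epsilon_0=\epsilon_0(a,n)>0$ such that completeness and $\Ric>0$ persist for $\phi+\phi_1$, $\psi+\psi_1$, whenever $\phi_1,\psi_1$ are smooth, invariant, supported in $\{r\ge r_0\}$, and satisfy $r^j(|D^j\phi_1|+|D^j\psi_1|)\le\epsilon_0$ for $j\le2$.
\end{lemma}

\begin{proof}
The metric is smooth because $(\psi-\phi)/r^2$ is smooth. It is complete because $e^\phi\ge c(1+r)^{-1/12}$. Let $w=re^\psi$, and let $\Delta_0$ and $g_0$ be the Laplacian and the flat metric of the $(r,z)$-plane. The Ricci tensor is block diagonal. On that plane it equals
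\[
-(\Delta_0\phi)g_0-\frac kw\bigl(D^2w-d\phi\otimes dw-dw\otimes d\phi+(D\phi\cdot Dw)g_0\bigr).
\]
On unit vectors tangent to the spheres it equals
\[
-e^{-2\phi}\frac{\Delta_0w}{w}+(k-1)\frac{1-e^{-2\phi}|Dw|^2}{w^2}.
\]

First treat $r_0$ as a constant. Then $r\phi_r=-\tau$, $r\psi_r=-3\tau$, $\tau_r\ge0$ and $\tau\le1/12$. The mixed entry vanishes, and
\begin{align*}
r^2\Ric(\partial_r,\partial_r)&=(3k+1)r\tau_r+\tau\bigl(2k(1-3\tau)-1\bigr),\\
r^2\Ric(\partial_z,\partial_z)&=r\tau_r+\tau\bigl(k(1-3\tau)-1\bigr),\\
-r^2\Delta_0w/w&=3r\tau_r+3\tau(1-3\tau).
\end{align*}
Each of these is at least $\tau/2$. Also $e^{-2\phi}|Dw|^2\le(1-3\tau)^2\le1-5\tau$.

Now let $r_0$ vary, and put $\xi=(r^2+r_0^2)^{1/2}\le R$. We have $|D^j\log r_0|\le C_NR^{-j}$ for $j=1,2$, and $|\partial_r\log r_0|\le Nr/R^2$. Hence the first derivatives of $\phi$ and $\psi$ change by at most $C_Na/R$, which gives~\eqref{drift}. The second derivatives, and the quantities $\phi_r/r$, $\psi_r/r$ and $(\psi-\phi)_z/r$, change by at most $C_Na/(\xi R)$. So the planar block and $\Delta_0w/w$ change by at most $C_Na/(\xi R)$, and $e^{-2\phi}|Dw|^2$ changes by at most $C_Nar^2/R^2$.

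We claim that $C_Na/(\xi R)$ is a small multiple of $\tau/r^2=a\xi^{-2}+b(1+r^2)^{-1}$. Where $\xi/R$ is small, compare it with the first term. Elsewhere $r\ge1$, because $R_0$ is large, and we compare it with the second term, using $a\ll b$. Therefore the planar block and $-\Delta_0w/w$ are at least $\tau/(4r^2)$, and $e^{-2\phi}|Dw|^2\le1-4\tau$. This gives $\Ric>0$.

Finally, $\tau\ge a/2$ on $\{r\ge r_0\}$. The perturbation changes the three quantities just estimated by $O(\epsilon_0/r^2)$, $O(\epsilon_0/r^2)$ and $O(\epsilon_0)$, respectively.
\end{proof}

\section{The barriers}\label{s5}

In this section we assume the hypotheses of Theorem~\ref{B}(b). The flat case needs only small changes, which are given in Section~\ref{s6}.

Fix $\nu'$ strictly between the two sides of the second inequality in~\eqref{dim}. Fix $b\le1/24$ so small that
\begin{equation}\label{b}
k-2b(3k+2-m)>(m-1)(1+\nu').
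\end{equation}
Fix $N>4/(\epsilon\kappa)$, and then a small $a<\epsilon\kappa/4$. Put
\[
k_1=k-a(3k+2-m),\qquad \nu=\frac{k_1}{m-1}-1>\nu' .
\]
The main small parameter is $\eta$. Constants $c,C$ do not depend on $\eta$ or on later choices, unless indicated. The last two parameters to be chosen are a starting height $t_*$ and then $R_0$. We write $o(1)$ for quantities that tend to zero, uniformly in $z$, as $t_*\to\infty$ and then $R_0\to\infty$.

From~\eqref{H} we get $F(t)\ge e^{t-s}F(s)$ for $s\le t$, and $f(s)\le F(s+1)$. Hence
\begin{equation}\label{low}
f(s)\le e^{1-(t-s)}F(t)\quad(s\le t-1),\qquad f(t)+f'(t)\le Ce^{Ct}.
\end{equation}
Also $f(s)\asymp f(t)$ whenever $F(s)\asymp F(t)$.

\subsection{The inner profile}
For a function $p(y)$ and a constant $c_0>0$, put
\[
\cR(y,p)=c_0y^{-a\kappa}(1+p^2)^{\frac{1+\sigma}2},\qquad
\cP[p]=\frac1{\cR}\Bigl[\Bigl(1+\frac{(m-2)p^2}{1+p^2}\Bigr)p'+\frac{k_1}yp\Bigr].
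\]

\begin{lemma}\label{prof}
One can choose $c_0$ so that the solution of $\cP[p]=1$, $p(0)=0$, blows up at $y=1$. Let $V=\int_0^yp$. If $\eta$ is small and $0<\pm(\hat y^\pm-1)\le C\eta$, then there are functions $p^\pm$ on $[0,\hat y^\pm)$, with $p^\pm(0)=0$ and $V^\pm=\int_0^yp^\pm$, such that:
\begin{enumerate}
\item[(i)] $\cP[p^\pm]=1\pm\eta$ outside $[\frac13,\frac23]$, and $\cP[p^\pm]=1+O(\eta)$ on $[\frac13,\frac23]$;
\item[(ii)] $(p^\pm)'>0$, $V^\pm\to\infty$ at $\hat y^\pm$, and $1+V^\pm+p^\pm/y+(p^\pm)'\le C\cR(y,p^\pm)$;
\item[(iii)] $|V^\pm-V|\le C\eta$ on $[0,\frac45]$, and $\pm(V^\pm-V)\le C\eta$ wherever both are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation can be written as
\[
\bigl(y^{k_1}(1+p^2)^{\frac{m-2}2}p\bigr)'=c_0y^{k_1-a\kappa}(1+p^2)^{q/2}.
\]
Near $0$ it is solved by contraction, with $p\asymp y^{1-a\kappa}$ and $p'>0$. At a first zero of $p'$, differentiating the equation shows that $p''$ has the sign of $(1-a\kappa)k_1p/y^2>0$. This is impossible, so $p'>0$ throughout. If $p$ were global, it would tend to infinity and satisfy $p'\ge cy^{-a\kappa}p^{1+\sigma}$ for large $y$, which is also impossible. A change of $c_0$ dilates $y$, so we may place the blow-up at $1$.

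In terms of $Q=p^{-\sigma}$, the equation $\cP[p]=1\pm\eta$ has the form $Q'=G(y,Q,\eta)$. The function $G$ is $C^1$ up to $Q=0$ and is negative there. Let $Q^\pm$ be the solution with $Q^\pm(\hat y^\pm)=0$. It is $O(\eta)$-close to $p^{-\sigma}$ in $C^1$ for $y\ge\frac13$. On $[\frac23,\hat y^\pm)$ put $p^\pm=(Q^\pm)^{-1/\sigma}$. Then $p^\pm\asymp(\hat y^\pm-y)^{-1/\sigma}$, so $V^\pm\to\infty$.

On $[0,\frac13]$ put $p^\pm(y)=p\bigl((1\pm\eta)^{1/(1-a\kappa)}y\bigr)$. Join the two definitions with a fixed cutoff. Then (i), (ii) and the first part of (iii) follow.

If $p^+\ge p$ at some point of $[\frac23,1)$, ODE comparison would force $p^+$ to blow up no later than $1$. Hence $p^+<p$ there. Likewise $p^->p$ on $[\frac23,\hat y^-)$. This completes the proof of (iii).
\end{proof}

\subsection{The tube}
For a large height $t$, define $\rho,d,\delta$ by
\begin{equation}\label{scales}
\rho^{\kappa(1-a)}F(t)=\frac{m-1}\kappa(\nu t)^\kappa,\qquad
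\rho^{\kappa(1-a)}f(t)\,d^\sigma=c_0,\qquad \delta=\frac{f}{F}\,d .
\end{equation}
Here $\rho$ is the radius of the tube, and $d$ is the size of the oscillation inside it. A direct computation gives
\begin{equation}\label{rel}
\frac Ff=c\,t\,\delta^{\sigma/\kappa},\qquad d\le\delta\le Ct^{-\kappa/\sigma},\qquad
\frac\rho d=c\rho^a\bigl(tfF^{-1/\kappa}\bigr)^{1/\sigma}.
\end{equation}
Moreover $\rho\ge F^{-2/\kappa}$ and $\log(1/\rho)\asymp t$.

Let $Z_0$ be a large constant. Let $\varsigma$ be smooth, odd and nondecreasing, with $\varsigma=1$ on $[Z_0,\infty)$ and $\varsigma'\le2/Z_0$. Put $\zeta=z/\rho(t_*)$, and define the height $T(z)$ of the tube by
\[
T'=\varsigma(\zeta)\,d(T)/\rho(T),\qquad T(0)=t_* .
\]
By~\eqref{rel} and the hypothesis on $I$, we have $|z|\ge cF(T)^{-2a/\kappa}\bigl(I(T)-I(t_*)\bigr)\ge F(T)^{\epsilon/2}$ for large $T$. So $T$ is even, is defined on all of $\R$, and tends to infinity.

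From now on $\rho,d,\delta$ are evaluated at $T(z)$, and $y=r/\rho$. We have $\rho\ge|z|^{-4/(\epsilon\kappa)}$ for large $|z|$. By the choice of $N$, it follows that $r_0/\rho=o(1)$. Thus, for $y$ in a compact subset of $(0,\infty)$,
\[
\tau=a+o(1),\qquad e^{\kappa\phi}=r^{-a\kappa}(1+o(1)).
\]

Along the tube, $\rho\,\partial_z=\varsigma\delta\,(F/f)\,\partial_t$. By~\eqref{H}, for fixed $L$ and large $t_*$,
\begin{equation}\label{slow}
\rho|\partial_z\log h|+\rho^2|\partial_z^2\log h|\le C\delta
\qquad\text{for }h=\rho,\ d,\ T,\ F(T\pm Ld).
\end{equation}
Also, $f(s)/f(T)$ and $F(s)/F(T)$ are $1+o(1)$ when $s=T+O(d)$. For bounded $\zeta$ we have $\rho/\rho(t_*)=1+o(1)$.

\subsection{The outer profile and the stabilized equation}
Let $X$ solve
\[
X'=-\nu y^{-\nu-1}\bigl(2-y^{-1}-K\chi_2X\bigr),\qquad X(1)=\frac\nu{2\nu+2}.
\]
Choose $\epsilon_1>0$ so that the solution with $K=0$ is positive on $[1,1+2\epsilon_1]$. Let $\chi_2\ge0$ be a nonzero smooth function supported in $(1+\epsilon_1,1+2\epsilon_1)$. Fix $K$ so large that $X(1+2\epsilon_1)\ge3$. Then $X>0$ near $1$ and on $[1,\infty)$, and $X(\infty)\ge1$.

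The functions $W^\pm=y^{-\nu}\pm\eta X$ are decreasing. They equal $1$ at points $y^\pm=1\pm\eta X(1)/\nu+O(\eta^2)$. Since $k_1=(m-1)(\nu+1)$,
\begin{equation}\label{flux}
\frac d{dy}\log\Bigl(y^{k_1}e^{(m-1)K\chi_2(W^\pm-y^{-\nu})}|(W^\pm)'|^{m-1}\Bigr)=\pm\frac{(m-1)\eta}{y^2}\bigl(1+O(\eta)\bigr).
\end{equation}
At $y=y^\pm$ we have $y^a|(W^\pm)'|/\nu=1\pm\eta\bigl(1-(\nu+1-a)X(1)/\nu\bigr)+O(\eta^2)$. By the choice of $X(1)$, for $\eta_1\ll\eta$,
\begin{equation}\label{wall}
\pm\bigl(y^a|(W^\pm)'|/\nu-1\bigr)\ge\eta/3\qquad\text{when }|y-y^\pm|\le2\eta_1 .
\end{equation}
Fix $\eta_1$ with $\eta_1+\eta_1^{\kappa/\sigma}\ll\eta$. Apply Lemma~\ref{prof} with $\hat y^+=y^++2\eta_1$ and $\hat y^-=y^--\eta_1$.

Let $\chi_1(y)$ be a cutoff equal to $1$ on $[\frac13,\frac23]$ and supported in $(\frac14,\frac34)$. Let $\chi_0(\zeta)$ be an even cutoff, equal to $1$ for $|\zeta|\ge Z$ and to $0$ for $|\zeta|\le Z-1$. The large number $Z=Z(\eta)$ is fixed below. Define
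\[
\Theta_1(x,s)=\chi_0(\zeta)\chi_1(y)\,\frac{T-dV(y)-s}{d},\qquad
\Theta_2(x,s)=(m-1)K\chi_2(y)\Bigl(\frac sT-y^{-\nu}\Bigr).
\]
In place of~\eqref{red}, we shall solve
\begin{equation}\label{stab}
-\Delta_mu=e^{\kappa\phi+\Theta_1(x,u)}f(u)|Du|^q+|Du|^{m-2}D\bigl[\Xi+\Theta_2(x,u)\bigr]\cdot Du .
\end{equation}
Where $Du\ne0$, this is $\cL u=\cS u$, with
\begin{align*}
\cL u&=-\Delta u-(m-2)\frac{D^2u(Du,Du)}{|Du|^2}-D[\Xi+\Theta_2(x,u)]\cdot Du,\\
\cS u&=e^{\kappa\phi+\Theta_1(x,u)}f(u)|Du|^{1+\sigma}.
\end{align*}
We now build three kinds of pieces. A sign $+$ marks a supersolution and a sign $-$ a subsolution.

\subsection{Inside the tube}
Let $A$ and $Z_1$ be large constants, and let $\beta_0$ and $c_1$ be small ones. Choose smooth even functions $\beta^\pm(\zeta)$, monotone for $\zeta\ge0$, such that
\begin{gather*}
\beta^\pm=1\ \text{on }[Z+Z_1,\infty),\qquad \beta^-=1+A\eta\ \text{on }[0,Z],\\
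\beta^+=1-A\eta\ \text{on }[Z-3,Z],\qquad \beta^+=\beta_0\ \text{on }[0,Z_0],
\end{gather*}
and $|(\beta^\pm)'|+|(\beta^\pm)''|\le c_1\eta\beta^\pm$. This is possible if $Z_1\gg A/c_1$ and $Z=Z(\eta)$ is large.

Define even functions $h^\pm(\zeta)$ by $h^\pm=\pm A\eta$ on $[Z+Z_1,\infty)$, and by
\[
(h^+)'=(\beta^+-1)\varsigma,\qquad (h^-)'=\beta^--\varsigma\qquad(\zeta>0).
\]
Then $\pm h^\pm\ge A\eta$ everywhere, and $|h^\pm|\le C\eta$ for $|\zeta|\ge Z-3$. Put
\[
u_1^\pm=T+d\,\bigl[h^\pm(\zeta)-\beta^\pm(\zeta)\bigl(V^\pm(y)\pm\eta^2y\bigr)\bigr].
\]
The function $u_1^+$ has a concave cone along the axis. The function $u_1^-$ has a convex cone along the axis and a convex crease along $z=0$. By Lemma~\ref{prof}(iii), with $C$ independent of $A$,
\begin{equation}\label{side}
\pm\bigl(u_1^\pm-T+dV\bigr)\ge(A-C)\eta d,\qquad\text{hence}\qquad \mp\Theta_1(x,u_1^\pm)\ge(A-C)\eta\chi_0\chi_1 .
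\end{equation}

\begin{lemma}\label{in}
Fix $\bar y<\hat y^\pm$. Then $\pm(\cL u_1^\pm-\cS u_1^\pm)>0$ for $0<y\le\bar y$, away from the crease.
\end{lemma}

\begin{proof}
Take $z\ge0$. Measure lengths in units of $\rho$ and heights in units of $d$, both frozen at the point considered. By~\eqref{scales}, the coefficient of the source becomes $c_0y^{-a\kappa}e^{\Theta_1}$. Near the axis this is only an upper bound, up to a factor $1+o(1)$.

Near the axis, the cone contributes a term of sign $\pm$ and of size at least $c\eta^2/y$ to $\cL u_1^\pm$. The term containing $p^\pm/y$, all the remaining terms of $\cL u_1^\pm$, and $\cS u_1^\pm$ are $O(y^{-a\kappa})$. So the claim holds for $y\le y_*(\eta)$. For $y_*\le y\le\bar y$, by~\eqref{slow}, we may freeze $\rho$ and $d$ at the cost of an error $o(1)$.

Consider $u_1^-$, or $u_1^+$ with $\zeta\ge Z_0$. The axial slope is then $\beta=\beta^\pm$, apart from a term containing $\beta'$. The cone contributes $\pm\beta k_1\eta^2/y$, which has the favorable sign. By Lemma~\ref{prof}(ii), the other terms containing $\beta'$, $\beta''$ or $\eta^2$ are $O(c_1\eta)\beta\cR$. Hence
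\[
\pm\cL u_1^\pm\ge\beta\cR\bigl(\pm\cP[p^\pm]-Cc_1\eta\bigr),\qquad
\cS u_1^\pm=\beta^{1+\sigma}e^{\Theta_1}\cR\bigl(1+O(c_1\eta)\bigr).
\]
For small $c_1$ it suffices to show that $\pm(\cP[p^\pm]-\beta^\sigma e^{\Theta_1})\ge\eta$. Outside $[\frac13,\frac23]$, this follows from Lemma~\ref{prof}(i), \eqref{side} and $\pm(1-\beta)\ge0$. On $[\frac13,\frac23]$, either $\chi_0\chi_1=1$ or $\pm(1-\beta)\ge A\eta$. In both cases a large $A$ gives the inequality.

It remains to consider $u_1^+$ with $\zeta\le Z_0$. There $\Theta_1=0$, $\beta=\beta_0$, and the axial slope is $\beta_0\varsigma$. Since $(p^+)'>0$, ellipticity gives $\cL u_1^+\ge\beta_0(c\cR-C/Z_0)$, while $\cS u_1^+\le C\beta_0^{1+\sigma}\cR$. As $\cR\ge c$, it suffices to take $Z_0$ large and $\beta_0$ small.
\end{proof}

\subsection{Across the wall}
Let $L$ be a constant, to be fixed later. For $0\le s<T\pm Ld$ put
\[
E(z)=F(T\pm Ld),\qquad \omega(s,z)=1-\frac{F(s)}{E(z)},\qquad \Phi^\pm(s,z)=\int_0^s\omega(s',z)^{-1/\kappa}ds' .
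\]
Since $\kappa<1$, the function $\Phi^\pm(\cdot,z)$ maps onto $[0,\infty)$. Where $y\ge y^\pm-2\eta_1$ and $W^\pm\ge0$, define $u_2^\pm$ by
\[
\Phi^\pm(u_2^\pm,z)=T\,W^\pm(y).
\]

\begin{lemma}\label{layer}
Fix $Y_2$ and $L$. Then $\pm(\cL u_2^\pm-\cS u_2^\pm)>0$ for $y^\pm-2\eta_1\le y\le Y_2$, wherever $u_2^\pm>0$. Moreover, with $C_1=C_1(\eta_1)$ independent of $L$,
\begin{align}
0<T\pm Ld-u_2^\pm&\le C_1d&&\text{if }y^\pm-2\eta_1\le y\le y^\pm-\eta_1,\label{top}\\
0\le TW^\pm-u_2^\pm&\le C&&\text{if }y^\pm+\eta_1\le y .\label{out}
\end{align}
\end{lemma}

\begin{proof}
We drop the signs, and write $u=u_2$ and $w=TW$.

\step{Step 1: Estimates for $\Phi$.}
For $j>1$ let $I_j=\int_0^s(1-\omega)\omega^{-j}ds'$. The part of this integral where $\omega\ge\frac12$ is at most $C\int F/E\le C$. On the remaining part, $|ds'|\asymp(F/f)(T)\,|d\omega|$. By~\eqref{rel},
\[
I_j\le C+CT\delta^{\sigma/\kappa}\omega^{1-j},\qquad
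I_j\ge cT\delta^{\sigma/\kappa}\omega^{1-j}\quad\text{if }\omega\le\tfrac14 .
\]
Put $\vartheta=\delta/\omega$. Since $\Phi-s\asymp I_{1/\kappa}$, we obtain
\begin{equation}\label{Phi}
0\le\Phi-s\le C+CT\vartheta^{\sigma/\kappa},\qquad
\Phi\ge T-C+cT\vartheta^{\sigma/\kappa}\quad\text{if }\omega\le\tfrac14 .
\end{equation}
By~\eqref{slow}, $\rho|\omega_z|+\rho^2|\omega_{zz}|\le C\delta(1-\omega)$. Therefore $\rho|\Phi_z|+\rho^2|\Phi_{zz}|\le C\delta I_{1+1/\kappa}+C\delta^2I_{2+1/\kappa}$. For $\vartheta\le1$ this gives
\begin{equation}\label{Phiz}
\rho|\Phi_z|+\rho^2|\Phi_{zz}|\le CT\vartheta,\qquad \rho|\Phi_{sz}|\le C\vartheta\,\Phi_s .
\end{equation}

\step{Step 2: The size of $u$.}
On the domain of $u$ we have $w\le T(1+C\eta_1)$. So~\eqref{Phi} gives $\vartheta\le C\eta_1^{\kappa/\sigma}\ll\eta$.

If $y\le y^\pm-\eta_1$, then $w\ge T(1+c\eta_1)$, and~\eqref{Phi} gives $\omega\le C(\eta_1)\delta$. This proves~\eqref{top}.

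If $y\ge y^\pm+\eta_1$, then $u\le w\le(1-c\eta_1)T$. Hence $\omega=1-o(1)$ and $\vartheta\le2\delta$. Since $T\delta^{\sigma/\kappa}\le C$, we obtain~\eqref{out}.

\step{Step 3: The differential inequality.}
Differentiating $\Phi(u,z)=w$ and using~\eqref{Phiz}, we find
\[
\Phi_sDu=Dw+O(\vartheta T/\rho),\qquad
\Phi_sD^2u=D^2w-\Phi_{ss}Du\otimes Du+O(\vartheta T/\rho^2).
\]
By~\eqref{slow}, \eqref{drift} and~\eqref{flux},
\[
\Phi_s\cL u=\frac T{\rho^2}\Bigl(\pm\frac{(m-1)\eta|W'|}{y^2}\bigl(1+O(\eta)\bigr)+O(\vartheta)+o(1)\Bigr)+(m-1)\Phi_{ss}|Du|^2 .
\]
By Step~2, the bracket has the sign $\pm$ and is bounded away from zero for $y\le Y_2$.

Next, $\Phi_{ss}=f(s)\Phi_s^{1+\kappa}/(\kappa E)$. The first relation in~\eqref{scales} therefore gives
\begin{equation}\label{ratio}
\frac{(m-1)\Phi_{ss}|Du|^2}{\Phi_s\,\cS u}=\frac{(m-1)|\Phi_sDu|^\kappa}{\kappa Ee^{\kappa\phi}}
=\Bigl(\frac{y^a|W'|}\nu\Bigr)^\kappa\bigl(1+O(\vartheta)+o(1)\bigr).
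\end{equation}
For $|y-y^\pm|\le2\eta_1$, the claim now follows from~\eqref{wall}. For larger $y$, \eqref{low} gives $f(u)/E\le Ce^{-c\eta_1T}$. So both $\Phi_{ss}|Du|^2$ and $\Phi_s\cS u$ are $o(T/\rho^2)$, and the claim follows again.
\end{proof}

\subsection{Far from the tube}
Choose $Y_1>1+3\epsilon_1$ with $W^-(Y_1)<0$ and $W^+(Y_1)\le\frac18$. Let $\Gamma$ be smooth and nonincreasing, with $\Gamma(s)=s^{-\nu'}$ for $s\le1$ and $\Gamma(s)=0$ for $s\ge2$. For $\eta_3\ll\eta_2\ll\eta$ put
\[
S=S_0(r)+\eta_3\Gamma(r/\rho_1),\qquad
S_0(r)=\eta_2\int_r^\infty\frac{ds}{s(1+s)^{\nu'}},\qquad
\rho_1=\rho\,Y_1\Bigl(\frac T{4\eta_3}\Bigr)^{1/\nu'} .
\]
For $r\le\rho_1$, the second term of $S$ equals $\frac T4(Y_1/y)^{\nu'}$. Also $S_0(\rho)\le C\eta_2T$, and $W^+\ge\eta$ for large $y$. So $S\le T/2$ for $y\ge Y_1$. By~\eqref{out}, for a large $Y_2=Y_2(\eta)$,
\begin{equation}\label{cross}
S>u_2^+\ \text{ at }y=Y_1,\qquad S<u_2^+\ \text{ at }y=Y_2 .
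\end{equation}

\begin{lemma}\label{far}
We have $\cL S>\cS S$ for $y\ge Y_1$.
\end{lemma}

\begin{proof}
Here $\Theta_1=\Theta_2=0$. Both $S_0$ and $r^{-\nu'}$ are decreasing functions $h(r)$ with $rh''\le(1+\nu')|h'|$. In the region $\rho_1\le r\le2\rho_1$, the contribution of $\eta_3\Gamma$ is small compared with that of $S_0$, because $\eta_3\ll\eta_2$.

By~\eqref{slow}, we have $|S_z|+r|S_{rz}|+r|S_{zz}|\le C(\eta_3,Y_1)\,\delta T^{2/\nu'}|S_r|$. This is $o(|S_r|)$, by~\eqref{rel} and $\nu'>2\sigma/\kappa$. Hence~\eqref{b} and~\eqref{drift}, with $a$ small, give $\cL S\ge c|DS|/r$.

It remains to show that $re^{\kappa\phi}f(S)|DS|^\sigma$ is small. For $r\le2\rho_1$, use $S\le T/2$, $|DS|\le CT/r$, \eqref{low} and~\eqref{scales}. They bound this quantity by a power of $T$ times $e^{-T/2}$. For $2\rho_1\le r\le1$, we have $S=S_0\le\eta_2(C+\log\frac1r)$, and the bound is $C\eta_2^\sigma r^{\kappa(1-a)-C\eta_2}$. For $r\ge1$, the bound is $C\eta_2^\sigma r^{\kappa-\sigma\nu'}$, and $\nu'>\kappa/\sigma$.
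\end{proof}

\subsection{Joining the pieces}
Fix $L$ so large that $|u_1^+-T|<(L-C_1)d$ for $y\le y^++\eta_1$, and $|u_1^--T|<Ld$ for $y\le y^--2\eta_1$. Since $V^-$ blows up at $\hat y^-=y^--\eta_1$, there is $y_1\in(y^--2\eta_1,\hat y^-)$ at which $u_1^-<T-(L+C_1)d$.

Let $\overline u$ be the minimum of those of the following functions that are defined at the given point:
\[
u_1^+\ \ (y\le y^++\eta_1),\qquad u_2^+\ \ (y^+-\eta_1\le y\le Y_2),\qquad S\ \ (y\ge Y_1).
\]
Let $\underline u$ be the corresponding maximum of
\[
u_1^-\ \ (y\le y_1),\qquad u_2^-\ \ (y\ge y^--2\eta_1,\ W^-\ge0),\qquad 0 .
\]
By~\eqref{top}, \eqref{out} and~\eqref{cross}, each piece is strictly beaten by another one on the edge of its domain. The only exception is the edge where $u_2^-=0$. Thus $\overline u$ and $\underline u$ are continuous on $\R^n$.

They are also ordered. We have $u_1^-<u_1^+$ by~\eqref{side}, and $u_2^-<T-Ld<u_1^+$ by the choice of $L$. We have $u_2^-<u_2^+$ because $W^-<W^+$ and $\Phi^-\ge\Phi^+$. Finally, $\underline u=0$ for $y\ge Y_1$, and $\overline u>0$. Hence
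\[
0\le\underline u<\overline u\quad\text{on }\R^n,\qquad \underline u(0,z)\to\infty\quad\text{as }|z|\to\infty .
\]

\section{Construction of the solutions}\label{s6}

The next lemma is a version of the sub- and supersolution method of~\cite{BMP}. We include the proof because we need an invariant solution.

\begin{lemma}\label{exist}
Let $B(x,s,\xi)$ be continuous for $s\ge0$ and invariant under rotations about the axis. Suppose that $B(x,0,0)=0$, and that $|B|\le C(1+|\xi|^m)$ locally in $(x,s)$. Suppose also that each piece $\varphi$ of $\overline u$ satisfies $-\Delta_m\varphi\ge B(x,\varphi,D\varphi)$ at its $C^2$ points where $\varphi=\overline u$, and that the nonzero pieces of $\underline u$ satisfy the reverse inequality where $\varphi=\underline u>0$. Then $-\Delta_mu=B(x,u,Du)$ has an invariant solution $u\in C^1(\R^n)$ with $\underline u\le u\le\overline u$.
\end{lemma}

\begin{proof}
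Let $\Pi u=\min\{\max\{u,\underline u\},\overline u\}$, and let $B_J$ be $B$ truncated at the heights $\pm J$. On a ball centered at the origin, take smooth invariant boundary data between $\underline u$ and $\overline u$. By (R) and Schauder's fixed point theorem in the space of invariant $C^1$ functions, we can solve
\[
-\Delta_mu=B_J(x,\Pi u,Du)-\arctan(u-\Pi u).
\]
Take $J$ larger than $|B(x,\varphi,D\varphi)|$ for all the pieces $\varphi$ in this ball.

Suppose that $u-\overline u$ has a positive maximum at $x_0$, and let $\varphi$ be a piece with $\varphi(x_0)=\overline u(x_0)$. Then $u-\varphi$ has a local maximum at $x_0$. Since $u$ is $C^1$, the point $x_0$ does not lie on the cone. So $\varphi$ is $C^2$ near $x_0$, and $D\varphi(x_0)\neq0$. Fact (T) gives $-\Delta_m\varphi<B(x_0,\varphi,D\varphi)$ at $x_0$, a contradiction.

The same argument excludes a negative minimum of $u-\underline u$ at a point where $\underline u>0$. If $\underline u(x_0)=0$ at such a minimum, then $u$ has a negative local minimum at $x_0$, and $-\Delta_mu>0$ nearby. This contradicts the strong minimum principle.

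Thus $\Pi u=u$. The interior estimates in (R) depend neither on $J$ nor on the ball. We let $J$, and then the radius, tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
By Lemmas~\ref{in}, \ref{layer}, \ref{far} and~\ref{exist}, equation~\eqref{stab} has an invariant solution $u$ with $\underline u\le u\le\overline u$. Put
\[
\phi_1=\frac{\Theta_1(x,u(x))}\kappa,\qquad
\psi_1=\frac{\Theta_2(x,u(x))-(2-m)\phi_1}k .
\]
Then~\eqref{stab} is exactly~\eqref{red} for the metric~\eqref{metric} built from $\phi+\phi_1$ and $\psi+\psi_1$. It remains to check the hypotheses of Lemma~\ref{ricci}. The supports of $\phi_1$ and $\psi_1$ lie where $r\asymp\rho\gg r_0$. We work near a height $z_0$, in the variables $(x',z-z_0)/\rho(z_0)$, and write $\hat z$ for the last coordinate.

\step{Step 1: The support of $\Theta_1$.}
Let $z_0/\rho(t_*)\ge Z-1$; the case of negative $z_0$ is symmetric. Put $v=(u-T(z_0))/d(z_0)$. On $\{\frac15\le y\le\frac45,\ |\hat z|\le1\}$, the barriers and Lemma~\ref{prof}(iii) give
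\[
|v-(\hat z-V(y))|\le C\eta .
\]
By~\eqref{scales}, \eqref{slow} and~\eqref{H}, the rescaled equation has natural growth. Its coefficients are bounded and Lipschitz in $(x,v)$, uniformly in $z_0$ and $\eta$.

Fact (R) and interpolation show that, on smaller sets, $v$ tends to $\hat z-V$ in $C^1$ as $\eta\to0$. In particular $|Dv|\ge\frac12$. Schauder estimates then give a uniform $C^{2,\alpha}$ bound, and hence convergence in $C^2$. By~\eqref{slow}, the function $\Theta_1(x,u(x))$ tends to zero in $C^2$ in these variables, uniformly in $z_0$.

\step{Step 2: The support of $\Theta_2$.}
Put $v=u/T(z_0)$. On $\{1+\frac{\epsilon_1}2\le y\le1+3\epsilon_1,\ |\hat z|\le1\}$, \eqref{out} gives $|v-y^{-\nu}|\le C\eta$. So $v\le1-c$ there.

Up to a bounded Lipschitz factor, the coefficient of $|Dv|^q$ is $Tf(Tv)/F(T)$. By~\eqref{low}, it is at most $Ce^{-cT}$, and its derivative in $v$ is at most $Ce^{CT}$. It is therefore bounded in $C^\alpha$, for a small $\alpha$ independent of $\eta$. The argument of Step~1 shows that $\Theta_2(x,u(x))$ tends to zero in $C^2$ as $\eta\to0$.

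\step{Step 3: Conclusion.}
Since $Du\ne0$ near both supports and $f$ is smooth, $u$ is smooth there. Hence $\phi_1$ and $\psi_1$ are smooth. For small $\eta$, Lemma~\ref{ricci} shows that the new metric is complete and has $\Ric>0$. For this metric, $u\ge0$ is an unbounded solution of~\eqref{eq}. It is positive by the strong minimum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Repeat Section~\ref{s5} with $a=b=0$, so that $\phi=\psi=0$. By~\eqref{rel}, the condition $I(\infty)=\infty$ says exactly that $T$ is defined on all of $\R$.

Take $K=0$ and $X(1)=3$. Then $\Theta_2=0$, and we still have $X\ge1$ on $[1,\infty)$. The only property lost is~\eqref{wall}. It was used only to bound the ratio~\eqref{ratio} for $|y-y^\pm|\le2\eta_1$, and that ratio is now $1+O(\eta)$. Also $\Theta_1=O(\eta)$ on the pieces $u_1^\pm$.

Consequently, for a constant $C_2$, the pieces of $\overline u$ satisfy $-\Delta_m\varphi\ge e^{-C_2\eta}f(\varphi)|D\varphi|^q$. The pieces of $\underline u$ satisfy $-\Delta_m\varphi\le e^{C_2\eta}f(\varphi)|D\varphi|^q$. Apply Lemma~\ref{exist} with
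\[
B(x,s,\xi)=\exp\Bigl(C_2\eta\,\frac{\overline u+\underline u-2s}{\overline u-\underline u}\Bigr)f(s)|\xi|^q .
\]
We obtain an unbounded positive function $u$ with
\[
e^{-C_2\eta}f(u)|Du|^q\le-\Delta_mu\le e^{C_2\eta}f(u)|Du|^q .
\]
A dilation of $\R^n$ multiplies both bounds by any prescribed positive constant. So it suffices to take $e^{2C_2\eta}\le\Lambda$. The last assertion of (a) follows by combining this with Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Note that $\gamma_*=\kappa^{-2}-\sigma/\kappa$, and that
\begin{equation}\label{last}
\bigl(fF^{-1/\kappa}\bigr)^{1/\sigma}dt=\bigl(f/F^{\gamma_*}\bigr)^{\kappa/\sigma}\,\frac{dF}F .
\end{equation}
In case (i) we have $t\le C\log F$ for large $t$. So~\eqref{last} shows that~\eqref{test} holds.

For (ii), choose a smooth periodic function $\lambda:\R\to[1,\gamma]$ with $|\lambda'|+|\lambda''|\le\frac1{10}$. Let it equal $1$ on one interval and $\gamma$ on another. Put $G(s)=s\,\lambda(\log(e+s))$, and solve
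\[
F'=f=\exp G(\log F),\qquad F(0)=1 .
\]
Then $F\le f\le F^\gamma$. We have $\frac9{10}\le G'\le\gamma+1$ and $|G''|\le\frac15$. So $Ff'/f^2=G'$ and $F^2f''/f^3=G''+2(G')^2-G'$ are positive and bounded.

For large $s$, the interval $[s/C,s]$ contains a subinterval of length at least $s/C$ on which $G(s')=s'$. It contains another such subinterval on which $G(s')=\gamma s'$. The first gives
\[
t=\int_0^{\log F}e^{s-G(s)}ds\ge c\log F\qquad\text{for large }F .
\]
Hence $F$ is defined for all $t\ge0$, and~\eqref{H} holds. By~\eqref{last} and $\gamma>\gamma_*$, the second subinterval gives $I(t)\ge F(t)^\epsilon$ for some $\epsilon>0$ and all large $t$. Theorem~\ref{B}(b) applies.
\end{proof}

\end{document}
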